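# Optimal photon-limited compressed sensing and a square-root threshold for adaptivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang, Raskutti and Willett showed that a nonnegative image with $p$ pixels and $s$ nonzero coefficients, observed with $T$ photons through a dense flux-preserving matrix, has minimax error of order $s\log p/T$ at high intensity. We optimize over all nonnegative, flux-preserving systems with $b$ detectors, including systems that reconfigure themselves after every photon. For the cosine, Fourier and Hadamard bases, the optimal error without feedback is of order $s\log(p/s)/(bT)$. Feedback removes the logarithm when $b\max(b,s)\le p/\log^2p$, and gains only a constant factor when $b\max(b,s)\ge p^{1+\delta}$. For Haar wavelets, feedback always removes the logarithm. We also determine the risk at every intensity up to logarithmic factors. This closes the polynomial low-intensity gaps left by Jiang, Raskutti and Willett.

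## 1. Problem and results

### 1.1 The model

Let $\chi_0=1,\chi_1,\dots,\chi_{p-1}$ be a real orthonormal basis for $\langle u,v\rangle=p^{-1}\sum_xu(x)v(x)$. Put $K=\max_{j,x}|\chi_j(x)|$. As in [1], let $\mathcal F_s$ be the set of probability vectors $f$ for which
$$g:=pf=1+\sum_{j\ge1}c_j\chi_j$$
has at most $s$ nonzero $c_j$. We write $|\cdot|$ for the Euclidean norm, so $|c-c'|^2=p|f-f'|^2$.

Photons arrive as a rate-one Poisson process on $[0,T]$, at independent pixels drawn from $f$. A *$b$-detector system* uses at time $t$ a nonnegative $b\times p$ matrix $W(t)$ with column sums at most one. A photon at pixel $x$ triggers detector $i$ with probability $W_{ix}(t)$, and is lost with the remaining probability. A system is:

- *fixed* if $W(t)=A$ is constant and deterministic, which is the model $y\sim\mathrm{Poisson}(TAf)$ of [1];
- *nonadaptive* if $W(\cdot)$ is chosen in advance, possibly at random;
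- *adaptive* if $W(t)$ may also depend on all earlier detections.

Let $R_{\rm fix}\ge R_{\rm na}\ge R_{\rm ad}$ be the corresponding values of
$$\inf_{\text{system}}\ \inf_{\hat f}\ \sup_{f\in\mathcal F_s}\mathbb E|\hat f-f|^2 .$$

Throughout, $2\le b\le p$, $1\le s\le p/256$ and $T\ge1$. We set
$$\ell=\log p,\qquad L=\log(p/s),\qquad T_0=C_0K^2p\,\ell^2(1+s/b),$$
where $C_0$ is a large absolute constant. Implied constants are absolute unless stated otherwise.

The *spectral bases* are the Walsh–Hadamard, real Fourier and discrete cosine (DCT) bases. They have $K\le\sqrt2$. For these bases and for the Haar basis, $p$ is a power of two. For the Haar basis we also assume $s\ge2\log_2p$.

### 1.2 Previous work

Building on [2], Jiang, Raskutti and Willett [1] treated $n\times p$ restricted-isometry matrices with entries in $[1/(2n),1/n]$. At high intensity their bounds are of order $sL/T$ and $s\ell/T$, independently of $n$. At low intensity their general lower and upper bounds are $1/p$ and $s/p$ for the DCT and Hadamard bases, and $s/p^2$ and $1$ for the Haar basis. They closed the Haar gap only for $T\lesssim\ell$.

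Li and Raskutti [3] gave convex estimators and $\ell_q$ rates for the same matrices. Upper bounds for other ensembles and pixel-sparse signals appear in [4, 5]. Particular designs are compared in [6]. None of these works determines the risk of the best system.

With Gaussian noise and unrestricted measurement vectors, the factor $L$ is necessary without feedback [7], and feedback can gain at most this factor [8]. Acharya, Canonne, Sun and Tyagi [9] showed that with $b$ orthonormal measurements per step, feedback removes it for all $b\le p/L$. Lower bounds for adaptive choice from a fixed ensemble, such as Fourier samples, are in [10, 11].

Our model is closely related to distribution estimation under communication constraints. That problem has been studied for unstructured distributions [12] and pixel-sparse ones [13].

### 1.3 Results

**Theorem 1 (no feedback).** For every basis and $T\ge T_0$,
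$$\frac{sL}{bT}\ \lesssim\ R_{\rm na}\ \lesssim\ \frac{sL}{bT}+\frac{\min\{1,K^2sL/p\}}{T}.$$
In particular, $R_{\rm na}\asymp sL/(bT)$ if $K\le2$. If also $b\ge Cs\ell^6$, then $R_{\rm fix}\asymp sL/(bT)$. This rate is attained by reading at most $b$ pixels and discarding all other light.

So in the model of [1], with the same physical constraints and the same number $n\ge Cs\ell^6$ of rows, the best matrix is better by a factor of order $n$. The reason is that a matrix with entries at most $1/n$ can be implemented by one detector and $n$ successive masks.

Our main result is the following.

**Theorem 2 (the threshold for feedback).** Consider a spectral basis and $T\ge T_0$. For every fixed $\delta>0$,
$$R_{\rm ad}\asymp\frac{s}{bT}\quad\text{if }\ b\max(b,s)\le \frac p{\ell^2},
\qquad\qquad
R_{\rm ad}\asymp_\delta\frac{sL}{bT}\quad\text{if }\ b\max(b,s)\ge p^{1+\delta}.$$
The first rate is attained in polynomial time with $O(\log\log p)$ rounds of adaptation.

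More precisely, for every basis with $K\le2$ and $T\ge T_0$,
$$R_{\rm ad}\gtrsim\frac{s}{bT}\min\Big\{L,\ \log\Big(2+\frac{b}{\ell^4\sqrt p}\Big)\Big\},\tag{1}$$
and $R_{\rm ad}\gtrsim sL/(bT)$ whenever $bs\ge p\ell^6$.

Thus, even for $s=1$, the physical constraints make feedback stop helping at about $\sqrt p$ detectors. In the Gaussian model of [9] it removes the logarithm up to about $p$ measurements per step. Wavelets have no such threshold.

**Theorem 3 (wavelets).** For the Haar basis, every $b$ and $T\ge T_0$,
$$R_{\rm na}\asymp\frac{1+sL/b}{T},\qquad R_{\rm ad}\asymp\frac{1+s/b}{T}.$$

**Theorem 4 (all intensities).** Put $\nu=s/p$ for a spectral basis and $\nu=1$ for the Haar basis, and let
$$\Psi_b=\frac\nu T+\min\Big\{\nu,\ \sqrt{\frac{\nu}{bT}},\ \frac{s}{bT}\Big\}.$$
For all $T\ge1$,
$$\ell^{-1}\Psi_b\lesssim R_{\rm ad}\le R_{\rm na}\lesssim\ell^5\Psi_b .$$
Moreover, let $A$ satisfy Assumptions 2.1–2.3 of [1] with isometry constant below one, and let $T\le p^3$. Then the minimax risk for this particular $A$ lies between $c\ell^{-1}\Psi_2$ and $C\ell\Psi_2$. Here $C$ depends on the constants in those assumptions.

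The problem in [1] therefore has a third regime between the two described there. For the DCT and $p/s\ll T\ll sp$, the risk is $\sqrt{s/(pT)}$ up to logarithms.

Two gaps remain: the transition window in Theorem 2, and the logarithmic factors in Theorem 4.

Theorem 1 mostly combines known tools. The main new ideas are in the two halves of Theorem 2. The lower bound proves a restricted-isometry inequality for the random weights formed by an arbitrary controller's likelihood ratios. This shows that the controller cannot concentrate its measurements on the frequencies it considers likely. The upper bound shows that, below the threshold, aliasing makes such concentration possible.

## 2. Preliminaries

### 2.1 A photon-by-photon model

Except in Sections 4.2, 6 and 7.3, we use the following model. There are exactly $T$ photons. Photon $t$ passes through a channel $W_t=(w_1,\dots,w_b)$, where the $w_i\ge0$ are functions of the pixel and $\sum_iw_i=1$. The outcome $Y_t=i$ has probability $\langle w_i,g\rangle$. The channel may depend on auxiliary randomness and, in the adaptive case, on $Y_1,\dots,Y_{t-1}$.

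Passing to this model changes only constants.

For lower bounds, reveal the arrival times, which are independent of $f$, and count "lost" as an extra outcome. Conditioning on at most $2T$ arrivals at most doubles the risk.

For upper bounds, use the first $\lceil T/2\rceil$ photons, and output the uniform vector if fewer arrive. This adds $O(e^{-T/8}\min\{1,K^2s/p\})$ to the risk. A nonadaptive system can give each photon an independent channel, with probability arbitrarily close to one, by redrawing its matrix on a fine time grid. Estimates can always be projected onto the simplex.

We write $\sigma^2=p/(bT)$. The rate $s/(bT)$ for $f$ is the rate $s\sigma^2$ for $c$.

### 2.2 Four lemmas

For $Y\in\mathbb R^{p-1}$, put $|Y|_{(s)}=\max_{|S|\le2s}|Y_S|$.

**Lemma 1.** Suppose $\mathbb P(|Y_j|>a\sqrt t+a't)\le2e^{-t}$ for all $j$ and $t>0$. Then $\mathbb E|Y|_{(s)}^2\lesssim s(a^2L+a'^2L^2)$. If $c$ is $s$-sparse and $\hat c$ is an $s$-sparse vector nearest to $c+Y$, then $|\hat c-c|\le2|Y|_{(s)}$.

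*Proof.* With $\theta=a\sqrt L+a'L$, we have $|Y|^2_{(s)}\le2s\theta^2+\sum_j(Y_j^2-\theta^2)_+$. Each summand has mean $O(\theta^2s/p)$. The second claim follows from $|\hat c-c|^2\le2Y\cdot(\hat c-c)$. ∎

The next two lemmas are forms of the chaining argument of Rudelson and Vershynin [14]. We need the first for dependent weights. Call a random vector $\xi$ *$v$-subgaussian* if $\mathbb P(|\alpha\cdot\xi|>t)\le2e^{-t^2/(2v)}$ for all unit vectors $\alpha$ and all $t>0$.

**Lemma 2.** Let $\Phi$ be an $n\times q$ matrix with entries in $[-K,K]$, let $\Lambda=\log(4nq)$, and let $\xi\in\mathbb R^n$ be $v$-subgaussian. There is a random $Z\ge0$ with $\mathbb EZ^2\lesssim K^2v\Lambda^6$ such that
$$\Big|\sum_i\xi_i(\Phi u)_i^2\Big|\le Z\,\|u\|_1\,|\Phi u|\qquad\text{for all }u.$$

*Proof.* Normalize $K=v=1$. A vector with $\|u\|_1\le1$ is the mean of a random vector in $\{0,\pm e_1,\dots,\pm e_q\}$. By Hoeffding's inequality, some average $u'$ of $r$ samples satisfies $\|\Phi(u-u')\|_\infty\lesssim\sqrt{\Lambda/r}$. There are at most $(2q+1)^r$ such averages. Hence
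$$V_R=\{y=\Phi u:\|u\|_1\le1,\ |y|\le R\}$$
has $\ell_\infty$ metric entropy $O(\Lambda^2/\delta^2)$ at each scale $\delta\le1$.

On $V_R$, the process $X_y=\sum_i\xi_iy_i^2$ has subgaussian increments for the metric $2R\|y-y'\|_\infty$. Chain from $y=0$ over the dyadic scales between $1$ and $n^{-1/2}$. Each of these $O(\Lambda)$ scales contributes $O(R\Lambda)$ in $L^2$. The remainder is at most $2Rn^{-1/2}|\xi|$, which is $O(R)$ in $L^2$. Thus $\sup_{V_R}|X_y|$ is $O(R\Lambda^2)$ in $L^2$.

If $|y|\le1$, then $|X_y|\le\|\xi\|_\infty|y|$. We may therefore take
$$Z=\|\xi\|_\infty+\sum_R\frac2R\sup_{V_R}|X_y|,$$
where $R$ runs over the powers of two in $[2,2\sqrt n]$. ∎

**Lemma 3.** Let $\phi_1,\dots,\phi_n\in[-K,K]^q$ be independent random vectors. Put $Q(u)=\sum_i(\phi_i\cdot u)^2$ and $\bar Q=\mathbb EQ$. There is a random $Z'\ge0$ with $\mathbb EZ'\lesssim K^2\log^6(4nq)$ such that, for all $u$,
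$$Q(u)\le3\bar Q(u)+Z'\|u\|_1^2,\qquad \bar Q(u)\le3Q(u)+Z'\|u\|_1^2.$$

*Proof.* Take all suprema over $\|u\|_1\le1$, and let $Q'$ be an independent copy of $Q$. By Jensen's inequality, both $\mathbb E\sup(Q-3\bar Q)$ and $\mathbb E\sup(\bar Q-3Q)$ are at most $\mathbb E\sup(Q-3Q')$.

Write $Q-3Q'=2(Q-Q')-(Q+Q')$ and symmetrize with independent signs $\xi_i$. By Lemma 2, applied conditionally on the $\phi_i$, the last expectation is at most
$$2\,\mathbb E\sup\Big(2\sum_i\xi_i(\phi_i\cdot u)^2-Q(u)\Big)\le2\,\mathbb E\sup_{R\ge0}(2ZR-R^2)=2\,\mathbb EZ^2 .$$
Homogeneity finishes the proof. ∎

Let $\mathcal C_s$ be the set of coefficient vectors of members of $\mathcal F_s$. Nonnegativity makes this set small at coarse scales.

**Lemma 4.** Suppose $K\le2$.

(a) The covering numbers satisfy $\log N(\mathcal C_s,\delta)\lesssim s\ell^2/\delta^2$.

(b) Let $(x_k)$ be a list of at most $p^4$ pixels, and let $\eta_k\in\{0,\pm1\}$ be independent and symmetric. Suppose $\sum_{k:x_k=x}\mathbb P(\eta_k\ne0)\le n/p$ for every $x$. Then
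$$\mathbb E\sup_{c\in\mathcal C_s}\Big|\sum_k\eta_k\sum_jc_j\chi_j(x_k)\Big|\lesssim\ell^2\sqrt{sn}+\ell^5s .$$

*Proof.* (a) We have $c_j=\mathbb E_{X\sim f}\chi_j(X)$, so $\mathcal C_s$ has diameter $O(\sqrt s)$. By Hoeffding's inequality, some list of $r$ pixels has all its empirical coefficients within $O(\sqrt{\ell/r})$ of $c$. Two $s$-sparse vectors assigned to the same list are within distance $O(\sqrt{s\ell/r})$. There are $p^r$ lists, which gives (a).

(b) Apply Lemma 3 to $\phi_k=|\eta_k|(\chi_j(x_k))_j$. It gives $Q(u)\le(3n+2sZ')|u|^2$ for $2s$-sparse $u$. Conditionally on $(|\eta_k|)$, Dudley's inequality bounds the expected supremum by
$$C\sqrt{n+sZ'}\int_0^\infty\sqrt{\log N(\mathcal C_s,\delta)}\,d\delta .$$
Use (a) for $\delta\ge1$ and the volumetric bound $O(s\log(p/\delta))$ for $\delta<1$. The integral is $O(\sqrt s\,\ell^2)$. ∎

## 3. Lower bounds

Nothing in this section uses $b\le p$. For a channel $W$, put $a_i=\langle w_i,1\rangle$, omit outcomes with $a_i=0$, and define
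$$I_j(W)=\sum_i\frac{\langle w_i,\chi_j\rangle^2}{a_i}.$$
We have $\sum_ia_i=1$ and $\langle w_i,w_i\rangle\le a_i$. Parseval's identity and Cauchy–Schwarz then give
$$\sum_jI_j(W)\le b,\qquad\sum_i\frac{\langle w_i,\psi\rangle^2}{a_i}\le\langle\psi,\psi\rangle\quad\text{for every }\psi.\tag{2}$$
The first inequality is the Fisher-information trace bound familiar from [12].

### 3.1 Reduction to stopped likelihood ratios

Let $0<\varepsilon^2\le c_0/(K^2s\ell)$ with $c_0$ small. For $U\subset\{1,\dots,p-1\}$, put $g_U=1+\varepsilon\sum_{j\in U}\chi_j$. Call an $(s-1)$-set $U$ *good* if $\|g_U-1\|_\infty\le1/4$.

Changing the signs of the $\chi_j$ does not change the problem. By Hoeffding's inequality and averaging over signs, we may therefore assume that at least $7/8$ of the sets $U$ are good. For good $U$ and $j\notin U$, both $g_U$ and $g_{U+j}$ are at least $1/2$. Here $U+j=U\cup\{j\}$.

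Fix a system, and write $P_U$ for the law of the transcript under $g_U$. Fix $M$ with
$$e^4\le M\le M_*:=\frac{p-s}{4s}.$$
Note that $M_*>e^4$ and $\log M_*\asymp L$.

For good $U$, let $\mathcal L_j(t)$ be the likelihood ratio $dP_{U+j}/dP_U$ after $t$ photons. Let $\tau_j$ be the first time it is at least $M$, or $T$ if this never happens. Put
$$D_{U,j}=\mathbb E_{U+j}\log\mathcal L_j(\tau_j),\qquad V_j(t)=\mathcal L_j(t-1)\mathbf 1\{t\le\tau_j\}\in[0,M].$$
The chain rule, the inequality $\mathrm{KL}\le\chi^2$, and a change of measure give
$$D_{U,j}\le2\varepsilon^2\,\mathbb E_{U+j}\sum_{t\le\tau_j}I_j(W_t)=2\varepsilon^2\sum_{t=1}^T\mathbb E_U\big[V_j(t)I_j(W_t)\big].\tag{3}$$

Now draw a uniform $s$-set $S$ and a uniform $J\in S$, and put $U=S\setminus\{J\}$. Given $U$, the index $J$ is uniform over $p-s$ possibilities. Let $\bar D=\mathbb E[\mathbf 1\{U\text{ good}\}D_{U,J}]$.

**Lemma 5.** If some estimator has $\sup_{\mathcal F_s}\mathbb E|\hat c-c|^2\le s\varepsilon^2/16$, then $\bar D\ge\frac14\log M$.

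*Proof.* Let $\hat S$ index the $s$ largest entries of $\hat c$. Pair each $j\in S\setminus\hat S$ with a distinct $k\in\hat S\setminus S$. Since $\hat c_k\ge\hat c_j$, each pair contributes at least $\varepsilon^2/2$ to the loss. Hence $\mathbb P(g_S\ge1/2,\ J\notin\hat S)\le1/8$, and so
$$\mathbb P(U\text{ good},\ J\in\hat S)\ge3/4 .$$

If $\mathcal L_j(\tau_j)<M$, then $\mathcal L_j(T)<M$. Also, the negative part of $\log\mathcal L_j(\tau_j)$ has $P_{U+j}$-mean at most $1$, because $x\log(1/x)\le1$. Markov's inequality and a change of measure give
$$P_{U+j}(j\in\hat S)\le\frac{D_{U,j}+1}{\log M}+M\,P_U(j\in\hat S).$$
The last term averages over $j\notin U$ to at most $Ms/(p-s)\le1/4$. Therefore $\bar D\ge\frac12\log M-1\ge\frac14\log M$. ∎

Put $\lambda=\varepsilon^2/\sigma^2$. If $T\ge T_0$, every $\lambda\le\ell$ satisfies our restriction on $\varepsilon$. Taking $\lambda$ to be a small multiple of $\log M$ in Lemma 5 gives the following principle.

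> $(\ast)$ Let $T\ge T_0$. If a system satisfies $\bar D\lesssim\lambda$ for all $\lambda\le\ell$, then its minimax risk for $f$ is $\gtrsim s\log M/(bT)$.

### 3.2 Two immediate cases

For a nonadaptive system, the law of $W_t$ does not depend on the signal. Then (2) and (3) give $\bar D\le4\lambda$. Taking $M=M_*$ in $(\ast)$ proves the lower bound in Theorem 1.

For an arbitrary system, (2), (3) and $V_j\le M$ give $\bar D\le4M\lambda$. Take $M=e^4$, and let $\varepsilon^2$ be a small multiple of $\min\{1/(K^2s\ell),\sigma^2\}$. Lemma 5 yields, for every basis and every $T$,
$$R_{\rm ad}\gtrsim\min\Big\{\frac1{K^2p\ell},\ \frac{s}{bT}\Big\}.\tag{4}$$
For $T\ge T_0$, the minimum is $s/(bT)$.

### 3.3 The case $bs\ge p\ell^6$

Assume $K\le2$. We show that no channel can concentrate its information on a random support, even if that support is known.

Let $F(S)=\sup_W\sum_{j\in S}I_j(W)$. Let $S'$ contain each index independently with probability $\rho=2s/(p-1)$. Apply Lemma 3 to the vectors $\mathbf 1\{j\in S'\}(\chi_j(x))_x$, with $u=w_i/p$. Since $\|u\|_1=a_i$, we get, simultaneously for all channels,
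$$\sum_{j\in S'}\langle w_i,\chi_j\rangle^2\le3\rho a_i+Z'a_i^2 .$$
Dividing by $a_i$ and summing gives $F(S')\le3\rho b+Z'$.

With probability at least $1/2$ we have $|S'|\ge s$. On that event, a random $s$-subset of $S'$ is a uniform $s$-set. Since $F$ is monotone,
$$\mathbb EF(S)\le2\,\mathbb EF(S')\lesssim bs/p+\ell^6\lesssim bs/p.$$

In the first bound of (3), drop the stopping time and average over $J\in S$. This gives $\bar D\le2\varepsilon^2T\,\mathbb EF(S)/s\lesssim\lambda$. By $(\ast)$ with $M=M_*$, we obtain $R_{\rm ad}\gtrsim sL/(bT)$.

### 3.4 The square-root bound

We now prove (1). Assume $K\le2$, $T\ge T_0$ and $\lambda\le\ell$, and put
$$M=\min\Big\{M_*,\ \frac{b}{\ell^4\sqrt p}\Big\}.$$
If $M<e^4$, then (1) follows from (4). Otherwise fix a good $U$ and work under $P_U$. All sums over $j$ below run over $j\notin U$.

**Step 1: the likelihood ratios have small covariance in every direction.** Consider the vector martingale $\xi_j(t)=\mathcal L_j(t\wedge\tau_j)-1$. Its increment $d_t$ has coordinates
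$$d_{t,j}=\varepsilon V_j(t)\frac{\langle w_{Y_t},\chi_j\rangle}{\langle w_{Y_t},g_U\rangle}.$$
For a unit vector $\alpha$, the function $\psi=\sum_j\alpha_jV_j(t)\chi_j$ satisfies $\langle\psi,\psi\rangle\le M^2$, and hence $\|\psi\|_\infty\le M\sqrt p$. By (2) and $g_U\ge1/2$,
$$\mathbb E_{t-1}(\alpha\cdot d_t)^2\le2\varepsilon^2M^2,\qquad|\alpha\cdot d_t|\le2\varepsilon M\sqrt p .$$
Put $v_0=4\varepsilon^2M^2T$. Since $T\ge p$,
$$\sum_t\mathbb E_{t-1}d_td_t^\top\preceq v_0I,\qquad|d_t|^2\le v_0 .$$

**Step 2: they are subgaussian outside a rare event.** We use the matrix Freedman inequality [15, Theorem 1.2]. It concerns symmetric martingale differences $X_t$ of dimension at most $p$ with $\lambda_{\max}(X_t)\le R$ and $\sum_t\mathbb E_{t-1}X_t^2\preceq\varsigma^2I$. It states that
$$\mathbb P\Big(\lambda_{\max}\Big(\sum_tX_t\Big)\ge x\Big)\le p\exp\Big(-\frac{x^2/2}{\varsigma^2+Rx/3}\Big).$$
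Apply it to $X_t=d_td_t^\top-\mathbb E_{t-1}d_td_t^\top$, with $R=\varsigma=v_0$ and $x=4\ell v_0$. Put
$$\Gamma_t=\sum_{k\le t}\big(d_kd_k^\top+\mathbb E_{k-1}d_kd_k^\top\big),\qquad v=6\ell v_0.$$
Then the event $\mathcal G=\{\Gamma_T\preceq vI\}$ has probability at least $1-1/p$.

As in [16], the inequality $e^{x-x^2/2}\le1+x+x^2/2$ shows that $\exp(\alpha\cdot\xi(t)-\frac12\alpha^\top\Gamma_t\alpha)$ is a supermartingale for every vector $\alpha$. Since $\Gamma_t\preceq\Gamma_T$,
$$\mathbb E_U\big[\mathbf 1_{\mathcal G}\,e^{\alpha\cdot\xi(t)}\big]\le e^{v|\alpha|^2/2}.$$
Thus $\mathbf 1_{\mathcal G}\,\xi(t)$ is $v$-subgaussian for each $t$.

**Step 3: no channel can exploit them.** Fix $t$. Apply Lemma 2 to the weights $\mathbf 1_{\mathcal G}\,\xi(t-1)$, the matrix $\Phi=(\chi_j(x))_{j,x}$, and the vectors $u=w_i/p$. Here $\|u\|_1=a_i$ and $|\Phi u|\le\sqrt{a_i}$. Simultaneously for all channels $W$,
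$$\mathbf 1_{\mathcal G}\sum_j\xi_j(t-1)I_j(W)\le Z\sum_i\sqrt{a_i}\le Z\sqrt b .$$
In particular, this holds for the data-dependent channel $W_t$. Since $vb=24\ell M^2\lambda p$, our choice of $M$ gives
$$\sqrt b\;\mathbb E_UZ\lesssim\ell^3\sqrt{vb}\lesssim M\ell^4\sqrt p\le b .$$

On $\mathcal G$ use $V_j(t)\le1+\xi_j(t-1)$, and off $\mathcal G$ use $V_j(t)\le M$. Together with (2), this gives
$$\mathbb E_U\sum_jV_j(t)I_j(W_t)\le b+\sqrt b\;\mathbb E_UZ+Mb/p\lesssim b .$$
By (3), $\bar D\lesssim\lambda$. Now $(\ast)$ proves (1).

Finally, suppose $b\max(b,s)\ge p^{1+\delta}$. If $p$ is large in terms of $\delta$, then either Section 3.3 or (1) gives $R_{\rm ad}\gtrsim_\delta sL/(bT)$. For the remaining $p$, the factor $L$ is bounded and (4) suffices. This proves all the lower bounds in Theorem 2.

## 4. Upper bounds without feedback

### 4.1 Random hashing

We use signed hashing, as in [13, 17]. Let $m=\lfloor b/2\rfloor$. For each photon, draw fresh independent uniform labels $h(x)\in\{1,\dots,m\}$ and signs $\zeta(x)$. A photon at $X$ produces the outcome $(h(X),\zeta(X))$. From this outcome we form the vector
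$$x\mapsto\zeta(X)\zeta(x)\mathbf 1\{h(x)=h(X)\}.$$
It equals $e_X+\eta$ with $\eta(X)=0$. Given $X$, the other entries of $\eta$ are independent and symmetric in $\{0,\pm1\}$, and each is nonzero with probability $1/m$.

Let $\tilde f$ be the average of these vectors. Its coefficients $\tilde c_j=\sum_x\tilde f(x)\chi_j(x)$ satisfy $\tilde c=c+N+H$, where
$$N_j=\frac1T\sum_t\chi_j(X_t)-c_j,\qquad H_j=\frac1T\sum_{t,x}\eta_t(x)\chi_j(x).$$

We have $\mathbb E|N|^2\le p/T$, since $\sum_j\chi_j(x)^2\le p$. By Hoeffding's inequality, Lemma 1 applies to $N$ with $a\asymp K/\sqrt T$ and $a'=0$. By Bernstein's inequality, it applies to $H$ with $a\asymp\sigma$ and $a'\asymp K/T$. Keeping the $s$ entries of $\tilde c$ of largest modulus therefore gives
$$\mathbb E|\hat c-c|^2\lesssim\frac{\min\{p,K^2sL\}}T+s\sigma^2L+\frac{K^2sL^2}{T^2}.\tag{5}$$
For $T\ge T_0$ the last term is negligible. This proves the upper bound on $R_{\rm na}$ in Theorem 1, and hence the upper bound in the second case of Theorem 2.

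### 4.2 A fixed matrix

Let $K\le2$, $b\ge Cs\ell^6$ and $n=b/10$. Put each pixel in $\Omega$ independently with probability $n/p$. With positive probability, all of the following hold:

1. $|\Omega|\le b$.
2. $\sum_{x\in\Omega}(\sum_ju_j\chi_j(x))^2\ge n|u|^2/6$ for all $2s$-sparse $u$.
3. $\sum_{x\in\Omega}g(x)\lesssim b$ for all $f\in\mathcal F_s$.

Indeed, each fails with probability at most $1/10$ by Markov's inequality. For the second property, use Lemma 3 and $\|u\|_1^2\le2s|u|^2$. For the third, note that $\sum_{x\in\Omega}(g(x)-1)$ has mean zero. By symmetrization and Lemma 4(b), its expected supremum is $O(\ell^2\sqrt{sb}+\ell^5s)=O(b)$.

Fix such an $\Omega$, and give each of its pixels a detector. We observe independent counts $y_x\sim\mathrm{Poisson}(Tg(x)/p)$. Let $\hat c$ be the $s$-sparse least-squares fit to $(py_x/T)_{x\in\Omega}$, with constant term $1$. Property 2 gives $|\hat c-c|\le12|Y|_{(s)}$, where
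$$Y_j=\frac1n\sum_{x\in\Omega}\chi_j(x)\big(py_x/T-g(x)\big).$$

Each $Y_j$ is a centered Poisson sum with jumps $O(\sigma^2)$. By property 3, its variance is $O(\sigma^2)$. Bernstein's inequality and Lemma 1 give
$$\mathbb E|\hat c-c|^2\lesssim s(\sigma^2L+\sigma^4L^2)\lesssim s\sigma^2L.$$
This completes the proof of Theorem 1. ∎

## 5. Removing the logarithm below the threshold

Assume $b\max(b,s)\le p/\ell^2$ and $T\ge T_0$. We construct an adaptive system with $\mathbb E|\hat c-c|^2\lesssim s\sigma^2$.

We cut the image into about $b$ tiles. On one tile, the $p$ frequencies alias into about $p/b$ classes. Each tile has two detectors and examines one class of our choice. The threshold condition guarantees enough classes to separate the nonzero frequencies, and enough to keep every tile busy after most classes are eliminated. The aliasing is borrowed from sparse Fourier transforms [11], and the elimination from [18, 19].

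### 5.1 Reduction to groups

A 50/50 splitter can treat a photon at $x\in\{0,\dots,p-1\}$ as if it were at $x$ or at $2p-1-x$. This extends an $s$-sparse DCT signal isometrically to a $2s$-sparse real Fourier signal on $\mathbb Z_{2p}$. Doubling $p$ and $s$, while keeping $\ell$, preserves $b\max(b,s)\le p/\ell^2$.

So it suffices to treat the groups $G=\mathbb F_2^{\log_2p}$ and $G=\mathbb Z_p$. In this section we expand $g=\sum_\gamma c_\gamma e_\gamma$ in complex characters.

Let $m$ be the largest power of two with $2m\le b$, and put $B=p/m$.

**Lemma 6.** There is a random set $Q\subset G$ of size $B$ with translates $y_1+Q,\dots,y_m+Q$ that partition $G$. It comes with unimodular functions $(\varphi_u)_{u\in[B]}$ that are orthonormal for the uniform measure on $Q$, and with a map $h$ from frequencies to $[B]$. The kernel
$$\kappa(u,\gamma)=\frac1B\sum_{x\in Q}e_\gamma(x)\overline{\varphi_u(x)}$$
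satisfies
$$\sum_u|\kappa(u,\gamma)|^2=1,\qquad|\kappa(h(\gamma),\gamma)|\ge\tfrac12,\qquad\mathbb E|\kappa(h(\gamma),\gamma')|^2\le\frac8B\quad(\gamma'\ne\gamma).$$

*Proof.* The first property is Parseval's identity.

In the binary case, let $Q$ be a uniformly random subspace of size $B$. Let the $\varphi_u$ be its characters, and let $h$ be restriction to $Q$. Then $\kappa(u,\gamma)=\mathbf 1\{h(\gamma)=u\}$. Distinct frequencies collide with probability at most $1/B$.

In the cyclic case, choose a uniform odd $a$. Put $Q=\{ak:0\le k<B\}$, $y_i=aBi$ and $\varphi_u(ak)=e^{2\pi\mathrm i uk/B}$. Let $h(\gamma)$ be an integer nearest to $Ba\gamma/p$, taken modulo $B$. Then $\kappa$ is a normalized Dirichlet kernel, so
$$|\kappa(h(\gamma),\gamma)|\ge2/\pi,\qquad|\kappa(h(\gamma),\gamma')|\le\min\{1,1/(Bd)\},$$
where $d$ is the distance from $a(\gamma'-\gamma)/p$ to $\mathbb Z$. Modulo one, this fraction is uniform on the odd multiples of $2^{-r}$ for some $r\ge1$. Hence $\mathbb P(d\le x)\le4x$, and integrating gives the bound $8/B$. ∎

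### 5.2 Probes

A *probe* consists of a shift $z\in G$ and labels $u_1,\dots,u_m\in[B]$. For each photon, draw a known uniform $\omega\in\{1,\mathrm i\}$. A photon at $z+y_i+x$, with $x\in Q$, produces the outcome $(i,\zeta)$, where $\zeta=\pm1$ has mean $\mathrm{Re}\,\overline{\omega\varphi_{u_i}(x)}$. This uses $2m\le b$ detectors.

Put $R_i=2m\omega\zeta$ if the first component of the outcome is $i$, and $R_i=0$ otherwise. For uniform $z$,
$$\mathbb E[R_i\mid z]=\sum_\gamma c_\gamma e_\gamma(z+y_i)\kappa(u_i,\gamma),\qquad\mathbb E|R_i|^2=4m,\qquad|R_i|\le2m .\tag{6}$$
The middle identity holds for every $f$, because a uniformly shifted tile has expected mass $1/m$.

### 5.3 The procedure

**Pilot.** Use $\lfloor T/4\rfloor$ photons and (5) to obtain an estimate $\bar c$. The residual $r=c-\bar c$ has at most $4s$ nonzero entries, and
$$\mathbb E|r|^2\lesssim s\sigma^2\ell.$$
Draw the objects of Lemma 6 independently of the pilot.

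**Elimination.** Put $B_k=4^{-k}B$. Let $k_*$ be the least integer with $4^{k_*}\ge\ell$, and put $B_*=B_{k_*}$. The threshold condition gives
$$B_*\ge\frac p{2b\ell}\ge\frac{\ell\max(b,s)}2\ge\max\{m,s\ell/2\}.\tag{7}$$

Start with $A_0=[B]$. In round $k=0,\dots,k_*-1$, draw a fresh uniform shift $z$, and split the $B_k$ labels of $A_k$ into batches of size $m$. Probe each batch with $\lfloor2^{-k}Tm/(8B_k)\rfloor\ge1$ photons. These rounds use at most $T/4$ photons in total.

For a label $u$ assigned to tile $i$, average $R_i$ and subtract the known contribution of $\bar c$ in (6). Call the result $\hat a_u$. Let $A_{k+1}$ be the quarter of $A_k$ with the largest $|\hat a_u|$.

By (6),
$$\hat a_u=\sum_\gamma r_\gamma e_\gamma(z+y_i)\kappa(u,\gamma)+\text{noise}.$$
The noise is centered given $z$, and its mean square is $O(2^kB_k/T)=O(2^{-k}\sigma^2)$.

Condition on everything before round $k$. Fix $\gamma$ with $r_\gamma\ne0$ and $u=h(\gamma)\in A_k$. Orthogonality of the characters in $z$ gives
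$$\mathbb E\big|\hat a_u-r_\gamma e_\gamma(z+y_i)\kappa(u,\gamma)\big|^2\lesssim2^{-k}\sigma^2+\iota_\gamma,\qquad\iota_\gamma:=\sum_{\gamma'\ne\gamma}|r_{\gamma'}|^2|\kappa(h(\gamma),\gamma')|^2,$$
and
$$\mathbb E\sum_{u'\in A_k}|\hat a_{u'}|^2\lesssim B_k2^{-k}\sigma^2+|r|^2 .$$

If $u$ is eliminated, then either $|\hat a_u|<|r_\gamma|/4$, or at least $B_k/4$ labels have $|\hat a_{u'}|\ge|r_\gamma|/4$. Since $|\kappa(u,\gamma)|\ge1/2$, Markov's inequality applied to the two displays gives
$$|r_\gamma|^2\,\mathbb P(u\text{ is eliminated in round }k\mid\text{past})\lesssim2^{-k}\sigma^2+\iota_\gamma+|r|^2/B_k .$$
By Lemma 6, $\mathbb E[\iota_\gamma\mid r]\le8|r|^2/B\le8|r|^2/B_k$.

Let $\Delta=h^{-1}(A_{k_*})$ be the set of surviving frequencies. Sum over the rounds and over the at most $4s$ relevant frequencies. Using (7),
$$\mathbb E|r_{\Delta^c}|^2\lesssim s\sigma^2+s\,\mathbb E|r|^2/B_*\lesssim s\sigma^2 .\tag{8}$$

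**Final estimate.** Split $A_{k_*}$ into $B_*/m$ batches. For each of $\lfloor T/4\rfloor$ further photons, choose a uniform batch and a fresh uniform shift $z$. If $\gamma\in\Delta$ and $h(\gamma)$ is assigned to tile $i$, record
$$\frac{B_*}m\,\mathbf 1\{\text{the batch of }h(\gamma)\text{ is chosen}\}\,\frac{R_i\,\overline{e_\gamma(z+y_i)}}{\kappa(h(\gamma),\gamma)} .$$
By (6), this variable has mean $c_\gamma$, second moment at most $16B_*$, and modulus at most $4B_*$.

Let $\tilde c_\gamma$ be its average. Since $B_*\ell/T\le4\sigma^2\lesssim1$, Bernstein's inequality gives
$$\mathbb E\max_{\gamma\in\Delta}|\tilde c_\gamma-c_\gamma|^2\lesssim\frac{B_*\ell}T+\Big(\frac{B_*\ell}T\Big)^2\lesssim\sigma^2 .$$

Let $\hat r$ keep the $4s$ entries of $(\tilde c-\bar c)_\Delta$ of largest modulus. As in Lemma 1, $\mathbb E|\hat r-r_\Delta|^2\lesssim s\sigma^2$. By (8), the estimate $\hat c=\bar c+\hat r$ has risk $O(s\sigma^2)$. Taking the real part of the resulting function does not increase the error. This completes the proof of Theorem 2. ∎

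## 6. Haar wavelets

Testing $g=1$ against $g=1+\chi_1/(2K\sqrt T)$ involves Kullback–Leibler divergence at most $1/4$, even when photon positions are observed directly. The two-point method therefore gives, for every basis and every $p\ge2$,
$$R_{\rm ad}\gtrsim1/(K^2pT).\tag{9}$$

If $q\le s/2$ is a power of two, every probability vector on the first $q$ pixels belongs to the Haar class. Indeed, it has at most $q+\log_2p\le s$ nonzero coefficients. Applying (9) on two pixels gives $R_{\rm ad}\gtrsim1/T$.

Together with Theorem 1 and (4), this proves all of Theorem 3 except the adaptive upper bound. We prove that bound directly in Poisson time, by a mass-weighted form of sequential thresholding [18].

**Pilot.** Use time $T/2$ to compute $\tilde f$ as in Section 4.1. Here $K^2=p/2$, so $T\ge C_0p^2\ell^2/2$. Hence $\|\tilde f-f\|_\infty\le1/p$, except with probability $O(pe^{-cT/p^2})=O(1/T)$. The exceptional event costs $O(1/T)$ after projection onto the simplex. Outside it, $\mu=\tilde f+2/p$ is a known measure with $\mu\ge f+1/p$ and total mass at most $4$.

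**One scale.** Consider the dyadic intervals $I$ of length $2^j$. Let $\theta_I$ be the mass of the left half of $I$ minus the mass of the right half. At most $s$ of the $\theta_I$ are nonzero. We estimate $\theta$ in time $\tau$ with squared error $O((1+s/b)/\tau)$.

Let $m=\lfloor b/2\rfloor$. Given an active family $A$ of intervals, block all light outside it. Hash the intervals of $A$ as in Section 4.1, multiplying a photon's sign by $+1$ or $-1$ according to its half. In time $\tau'$, this gives unbiased estimates $\hat\theta_I$, for $I\in A$, with variance at most
$$v_I=\frac{\mu(I)+\mu(A)/m}{\tau'},\qquad\mu(A):=\sum_{I\in A}\mu(I).$$

Let $k(I)$ be the least $k\ge0$ with $16^{-k}\le s\mu(I)$. Round $k\ge1$ lasts $2^{-k-1}\tau$. Its active family $A_k$ consists of the intervals not yet discarded that have $k(I)\ge k$. An active interval is discarded if $|\hat\theta_I|\le4\sqrt{v_I}$.

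An interval with $\theta_I=0$ survives each test with conditional probability at most $1/16$. Every interval active in round $k$ has $\mu(I)<16^{1-k}/s$. Treating zero and nonzero $\theta_I$ separately, we get
$$\mathbb E\mu(A_k)\le5\cdot16^{1-k}.$$

By Chebyshev's inequality, $\theta_I^2$ times the conditional probability of discarding $I$ in a given round is at most $64v_I$. The expected squared error from discarded intervals is therefore
$$\lesssim\sum_k\frac{2^k}\tau\Big(1+\frac sm\Big)\mathbb E\mu(A_k)\lesssim\frac{1+s/b}\tau .$$

The expected number of intervals never discarded is at most $s+\sum_I16^{-k(I)}\le5s$. Estimate these afresh in the remaining time $\tau/2$, and set all other $\theta_I$ to zero. The expected sum of the final variances is again $O((1+s/b)/\tau)$.

**All scales.** The coefficient of $f$ along the unit Haar vector on $I$ is $2^{-j/2}\theta_I$. Give scale $j$ time $\tau\asymp2^{-j/2}T$. The total risk is
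$$\lesssim\sum_j2^{-j/2}\,\frac{1+s/b}T\lesssim\frac{1+s/b}T.$$
This proves Theorem 3. ∎

## 7. All intensities

### 7.1 Lower bounds

**Spectral bases.** If $s<6$, the claim follows directly from (4) and (9). Otherwise let $t\le s/6$ be a power of two. Put $q=p/t$ and $s'=\lfloor s/(6t)\rfloor$. We embed a $q$-pixel problem of sparsity $s'$ into $\mathcal F_s$.

For the Walsh and Fourier bases, place the smaller signal on a subgroup of index $t$. Each of its at most $2s'+1$ nonzero character coefficients produces $t$ coefficients on the whole group.

For the DCT, place a real Fourier signal on the subgroup $2t\mathbb Z_{2p}$, and fold by identifying $x$ with $2p-1-x$. Folding is injective on this subgroup, because the reflection changes parity. The $k$th DCT coefficient of the folded signal is
$$\sqrt2\,\mathrm{Re}\big(e^{\mathrm i\pi k/(2p)}\,\mathbb Ee^{\mathrm i\pi kX/p}\big),$$
where $X$ has the unfolded law. At most $2t(2s'+1)\le s$ of these are nonzero.

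Each embedding only relabels pixels and pads with zeros. It therefore preserves the loss, and every system restricts to the smaller problem. By (4) and (9),
$$R_{\rm ad}\gtrsim\min\Big\{\frac t{p\ell},\frac s{tbT}\Big\},\qquad R_{\rm ad}\gtrsim\frac t{pT}.$$
In the first bound, take $t$ within a factor of two of $\sqrt{sp/(bT)}$ truncated to $[1,s/6]$. In the second, take $t\asymp s$. Together they give $R_{\rm ad}\gtrsim\ell^{-1}\Psi_b$.

**Haar basis.** We already have $R_{\rm ad}\gtrsim1/T$. Let $q$ be the largest power of two not exceeding $\min\{s/2,\sqrt{bT}\}$. Then $\Psi_b\asymp1/T+q/(bT)$.

If $q<256$, we are done. Otherwise apply (4) on the first $q$ pixels, with the Walsh basis and sparsity $q/256$. Since $q^2\le bT$,
$$R_{\rm ad}\gtrsim\min\Big\{\frac1{q\ell},\frac q{bT}\Big\}\ge\frac q{\ell bT}.$$

### 7.2 Upper bounds

Outputting the uniform vector gives risk $O(\nu)$. For the other two terms we use the hashing system of Section 4.1.

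**Spectral bases.** Bound (5) gives risk $O(\ell^2s/(bT))$. This already suffices when $T>p^3$.

For $T\le p^3$, let $\hat c$ be a point of $\mathcal C_s$ nearest to $\tilde c$. The inequality $|\hat c-c|^2\le2(\hat c-c)\cdot(N+H)$ implies
$$|\hat c-c|^2\lesssim|N|_{(s)}^2+\sup_{c'\in\mathcal C_s}|c'\cdot H| .$$
Apply Lemma 1 to the first term. Apply Lemma 4(b) to the second, conditionally on the photon positions and with $n=pT/m$. Dividing by $p$ gives
$$\mathbb E|\hat f-f|^2\lesssim\ell^5\frac\nu T+\ell^2\sqrt{\frac\nu{bT}} .$$

**Haar basis.** Write $\tilde f=f_{\rm emp}+\bar\eta$, where $f_{\rm emp}$ is the empirical distribution of the photons. Let $\hat f$ be the projection of $\tilde f$ onto the simplex. Since $\|\hat f-f\|_1\le2$, the same inequality gives
$$|\hat f-f|^2\lesssim|f_{\rm emp}-f|^2+\|\bar\eta\|_\infty.$$
By Bernstein's inequality, the risk is $O(\ell/T+\sqrt{\ell/(bT)})$.

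It remains to obtain the bound $O(\ell^2(1/T+s/(bT)))$. If $s\le T$, this is given by (5). If $s>T$, it follows from the projection bound, because then
$$(bT)^{-1/2}\le 1/T+1/b\le1/T+s/(bT).$$

### 7.3 The matrices of Jiang, Raskutti and Willett

Such a matrix has entries at most $1/n$. One detector implements it by using the mask $nA_{i\cdot}$ for time $T/n$, for each row $i$ in turn. Section 7.1 with $b=2$ therefore gives the lower bound.

For $f,f'\in\mathcal F_s$, the assumptions of [1] give
$$(Af)_i\in[1/(2n),1/n],\qquad n|A(f-f')|^2\asymp|f-f'|^2.$$
Hence both $\mathrm{KL}(P_f\|P_{f'})$ and $T|\sqrt{Af}-\sqrt{Af'}|^2$ are comparable to $T|f-f'|^2$.

We use the Li–Barron inequality in the Poisson form applied in [1, Section 4.2] and [2]. It states that the maximum likelihood estimator over a finite set $\mathcal N$ satisfies
$$T\,\mathbb E\Big|\sqrt{Af}-\sqrt{A\hat f}\Big|^2\le\min_{f'\in\mathcal N}\mathrm{KL}(P_f\|P_{f'})+2\log|\mathcal N| .$$
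Taking $\mathcal N$ to be a $\delta$-net of $\mathcal F_s$ gives risk $O(\delta^2+T^{-1}\log N(\mathcal F_s,\delta))$.

We have $\log N(\mathcal F_s,\delta)\lesssim\nu\ell^2/\delta^2$. For spectral bases this is Lemma 4(a). For the Haar basis it holds because every probability vector is within $r^{-1/2}$ of an empirical distribution on $r$ points. Optimizing $\delta$ gives risk $O(\ell\sqrt{\nu/T})$.

The volumetric bound with $\delta=T^{-1/2}$ gives risk $O(s\ell/T)$ for $T\le p^3$. The uniform estimate gives $O(\nu)$. The best of these three bounds is $O(\ell\Psi_2)$, which completes the proof of Theorem 4. ∎

## References

1. X. Jiang, G. Raskutti, R. Willett. Minimax optimal rates for Poisson inverse problems with physical constraints. arXiv:1403.6532.
2. M. Raginsky, R. Willett, Z. Harmany, R. Marcia. Compressed sensing performance bounds under Poisson noise. arXiv:0910.5146.
3. Y. Li, G. Raskutti. Minimax optimal convex methods for Poisson inverse problems under $\ell_q$-ball sparsity. arXiv:1604.08943.
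4. M. Raginsky, S. Jafarpour, Z. Harmany, R. Marcia, R. Willett, R. Calderbank. Performance bounds for expander-based compressed sensing in Poisson noise. arXiv:1007.2377.
5. X. J. Hunt, P. Reynaud-Bouret, V. Rivoirard, L. Sansonnet, R. Willett. A data-dependent weighted LASSO under Poisson noise. arXiv:1509.08892.
6. W. Van den Broek, B. Reed, A. Béché, A. Velazco, J. Verbeeck, C. Koch. Various compressed sensing set-ups evaluated against Shannon sampling under constraint of constant illumination. arXiv:1801.02388.
7. E. Candès, M. Davenport. How well can we estimate a sparse vector? *Appl. Comput. Harmon. Anal.* 34 (2013).
8. E. Arias-Castro, E. Candès, M. Davenport. On the fundamental limits of adaptive sensing. *IEEE Trans. Inform. Theory* 59 (2013).
9. J. Acharya, C. Canonne, Z. Sun, H. Tyagi. The role of interactivity in structured estimation. arXiv:2203.06870.
10. M. Davenport, A. Massimino, D. Needell, T. Woolf. Constrained adaptive sensing. arXiv:1506.05889.
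11. H. Hassanieh, P. Indyk, D. Katabi, E. Price. Nearly optimal sparse Fourier transform. *STOC* 2012.
12. L. Barnes, Y. Han, A. Özgür. Lower bounds for learning distributions under communication constraints via Fisher information. *J. Mach. Learn. Res.* 21 (2020).
13. J. Acharya, P. Kairouz, Y. Liu, Z. Sun. Estimating sparse discrete distributions under local privacy and communication constraints. arXiv:2011.00083.
14. M. Rudelson, R. Vershynin. On sparse reconstruction from Fourier and Gaussian measurements. *Comm. Pure Appl. Math.* 61 (2008).
15. J. Tropp. Freedman's inequality for matrix martingales. *Electron. Commun. Probab.* 16 (2011).
16. B. Bercu, A. Touati. Exponential inequalities for self-normalized martingales with applications. *Ann. Appl. Probab.* 18 (2008).
17. M. Charikar, K. Chen, M. Farach-Colton. Finding frequent items in data streams. *ICALP* 2002.
18. J. Haupt, R. Castro, R. Nowak. Distilled sensing: adaptive sampling for sparse detection and estimation. *IEEE Trans. Inform. Theory* 57 (2011).
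19. Z. Karnin, T. Koren, O. Somekh. Almost optimal exploration in multi-armed bandits. *ICML* 2013.
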